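\documentclass[a4paper,11pt]{amsart}
\usepackage[text={420pt,660pt},centering]{geometry}
\usepackage{amsthm,amssymb,amsmath,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{hypothesis}[proposition]{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\Zd}{{\mathbb{Z}^d}}
\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Pp}{P^{\perp}}
\newcommand{\Pb}{\bar P}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\cov}{\operatorname{Cov}}
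\newcommand{\tr}{\operatorname{tr}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\smallskip\textit{#1}}

\title[Second-order relaxation of exclusion processes]{Relaxation to equilibrium of non-gradient exclusion processes: optimal remainder and second-order term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gu and Yang proved that the speed-change exclusion process on $\Zd$ with Bernoulli reversible measures satisfies $\var[P_tu]=C_ut^{-\frac d2}+o(t^{-\frac{d+\delta}2})$ for local functions $u$ and some small $\delta>0$. We find the next term of this expansion. It has order $t^{-1}$ for $d=1$, order $t^{-2}\log t$ for $d=2$, and order $t^{-\frac d2-1}$ for $d\geq3$, and these orders are attained. For $d\le2$ its coefficient is explicit in terms of the diffusion matrix and its derivative. For $d=1$ this confirms a prediction of fluctuating hydrodynamics. The proof combines a weighted estimate confining the dynamics to finitely many chaoses, homogenization on every chaos, and the Mori--Zwanzig memory equation.
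\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A conservative particle system in infinite volume forgets a local observable slowly, because an excess of particles can only disappear by spreading out. If the density fluctuations solved a linear stochastic heat equation, every local function $u$ would satisfy
\begin{equation}\label{eq.leading}
\var[P_tu]\simeq C_ut^{-\frac d2},\qquad C_u=\frac{\chi\,(\tilde u')^2}{\sqrt{(8\pi)^d\det\DD}},
\end{equation}
where $\chi$ is the compressibility, $\DD$ the diffusion matrix, and $\tilde u$ the mean of $u$ as a function of the density.

Bertini and Zegarlinski \cite{BZ} obtained the order $t^{-d/2}$ for symmetric simple exclusion. Janvresse, Landim, Quastel and Yau \cite{JLQY} proved \eqref{eq.leading} for the zero-range process, with an error $o(t^{-d/2})$. Cancrini, Cesi and Roberto \cite{CCR} obtained the upper bound $t^{-d/2+\varepsilon}$ for Kawasaki dynamics under a mixing condition. For non-gradient exclusion processes with Bernoulli reversible measures, Gu and Yang \cite[Theorem~1.2]{GY} used the quantitative homogenization of Funaki, Gu and Wang \cite{FGW} to prove
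\begin{equation}\label{eq.GY}
\var[P_tu]=C_ut^{-\frac d2}+o(t^{-\frac{d+\delta}2}).
\end{equation}
Their exponent $\delta$ comes from a non-explicit homogenization rate and is at most $\frac1{64d}$. To our knowledge, \eqref{eq.GY} is the best estimate available for this class of models. Two later works treat quadratic observables at the level of scaling limits. Gu and Zhou \cite{GZ} found the limit of the quadratic fluctuation field, and Gu, Yang and Zhao \cite{GYZ} found the limits of additive functionals, including the case $d=1$, $\tilde u'=0\neq\tilde u''$.

The physics literature predicts much more. Since $\DD$ depends on the density, one diffusive mode can split into two. This should produce a relative correction of order $t^{-d/2}$, competing with the usual lattice correction of order $t^{-1}$; see \cite{CDH}. For $d=1$, Michailidis, Abanin and Delacr\'etaz \cite[(3)]{MAD} derived from an effective field theory that the density autocorrelation is
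\begin{equation}\label{eq.MAD}
\cov[\eta_0,P_t\eta_0]=\frac{\chi}{\sqrt{4\pi\DD t}}\Big(1+\frac{\chi(\DD')^2}{4\sqrt\pi\,\DD^{5/2}}\frac1{\sqrt t}+\cdots\Big).
\end{equation}
This paper determines the true size of the remainder in \eqref{eq.GY} in every dimension, under the hypotheses of \cite{GY}. It does so by computing the second term of the expansion, and \eqref{eq.MAD} is a special case.

\subsection{Main result}
Configurations are elements $\eta$ of $\{0,1\}^{\Zd}$. For two sites $x,y$, let $\eta^{x,y}$ be $\eta$ with the values at $x$ and $y$ swapped, and put $\pi_{x,y}f(\eta):=f(\eta^{x,y})-f(\eta)$. We write $\pi_b$ when $b=\{x,y\}$ is a nearest-neighbor bond. Translations act by $(\tau_x\eta)_y=\eta_{x+y}$ and $\tau_xf(\eta)=f(\tau_x\eta)$. We study the semigroup $P_t=e^{t\LL}$ generated by
\[
\LL:=\sum_bc_b(\eta)\pi_b .
\]

\begin{hypothesis}\label{hyp}
There are $\lambda\ge1$ and an integer $\rr\ge1$ such that, for every bond $\{x,y\}$, the rate $c_{x,y}=c_{y,x}$ has the following properties.
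\begin{enumerate}
\item It satisfies $1\le c_{x,y}\le\lambda$ and is a function of $(\eta_z)_{|z-x|\le\rr}$.
\item It is translation covariant: $c_{x,y}=\tau_xc_{0,y-x}$.
\item It does not depend on $\eta_x$ or $\eta_y$.
\end{enumerate}
\end{hypothesis}

The Bernoulli product measure of density $\rho\in(0,1)$ is then reversible. We denote its expectation by $\ip{\cdot}_\rho$ and set $\chi:=\rho(1-\rho)$. The diffusion matrix is the symmetric matrix given by
\begin{equation}\label{eq.defD}
p\cdot\DD(\rho)p:=\frac1{2\chi}\inf_{f\text{ local}}\sum_{i=1}^d\Big\langle c_{0,e_i}\Big(p_i(\eta_0-\eta_{e_i})+\pi_{0,e_i}\sum_{y\in\Zd}\tau_yf\Big)^2\Big\rangle_\rho .
\end{equation}
It satisfies $\mathsf{Id}\le\DD\le\lambda\,\mathsf{Id}$. It is a smooth function of $\rho$ by \cite{Ber}; we only need that it is $C^1$, which is reproved in Lemma~\ref{lem.dipole}. For a local function $u$, let $\tilde u(\rho):=\ip{u}_\rho$. The symbols $\tilde u',\tilde u'',\DD'$ denote derivatives in $\rho$, and we define
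\[
\vartheta_1:=\tr(\DD^{-1}\DD'),\qquad\vartheta_2:=\vartheta_1^2+2\tr\big((\DD^{-1}\DD')^2\big).
\]

\begin{theorem}\label{thm.main}
Assume Hypothesis~\ref{hyp}. There is $\delta(d,\rr,\lambda)>0$ such that, for every $\rho\in(0,1)$ and every local function $u$, as $t\to\infty$,
\begin{equation}\label{eq.main}
\var_\rho[P_tu]-C_ut^{-\frac d2}=
\begin{cases}
\displaystyle\frac{\chi^2}{16\pi\DD}\Big(\tilde u''-\frac{\DD'}{\DD}\tilde u'\Big)^2\,t^{-1}+O(t^{-1-\delta}),&d=1,\\[3mm]
(A_u\log t+B_u)\,t^{-2}+O(t^{-2-\delta}),&d=2,\\[2mm]
B_u\,t^{-\frac d2-1}+O(t^{-\frac d2-1-\delta}),&d\ge3.
\end{cases}
\end{equation}
Here $C_u$ is given by \eqref{eq.leading}, the constant $B_u$ depends on $u$, $\rho$ and the rates, and
\[
A_u:=\frac{\chi^2}{1024\,\pi^2\det\DD}\big(\vartheta_2(\tilde u')^2-4\vartheta_1\tilde u'\tilde u''\big).
\]
\end{theorem}

The remainder in \eqref{eq.GY} is therefore $O(r_d(t))$, where
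\[
r_1(t):=t^{-1},\qquad r_2(t):=t^{-2}\log t,\qquad r_d(t):=t^{-\frac d2-1}\quad(d\ge3).
\]
The optimal order is determined for each model and each density.
\begin{itemize}
\item For $d=1$, the order $t^{-1}$ is attained by $u=(\eta_0-\rho)(\eta_1-\rho)$.
\item For $d\ge2$, the function $u=\eta_0-\eta_{e_1}$ has $B_u>0$; see \eqref{eq.sharp}.
\item For $d=2$, the order $t^{-2}\log t$ is attained by $u=\eta_0$ if $\DD'(\rho)\ne0$, since then $\vartheta_2>0$. If $\DD'(\rho)=0$, every $A_u$ vanishes and the optimal order is $t^{-2}$.
\end{itemize}
Since $\var_\rho[P_tu]=\cov_\rho[u,P_{2t}u]$, the case $d=1$, $u=\eta_0$ is exactly \eqref{eq.MAD}.

The proof also gives a local limit theorem with the same error, and a bound on the Green--Kubo integrand. Let $J_i:=c_{0,e_i}(\eta_0-\eta_{e_i})$ be the current.

\begin{theorem}\label{thm.LLT}
In the setting of Theorem~\ref{thm.main}, we have
\begin{gather}
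\sup_{x\in\Zd}\bigg|\cov_\rho[\tau_xu,P_tu]-\chi(\tilde u')^2\frac{e^{-x\cdot\DD^{-1}x/(4t)}}{\sqrt{(4\pi t)^d\det\DD}}\bigg|=O(r_d(t)),\label{eq.LLT}\\
\sum_{x\in\Zd}\cov_\rho[\tau_xJ_i,P_tJ_j]=O(t^{-\frac d2-1-\delta}).\label{eq.tail}
\end{gather}
\end{theorem}

We do not optimize the exponent $\delta$, which in \eqref{eq.main} concerns only the third term, and we do not claim that \eqref{eq.tail} is sharp. The argument uses the product structure of the measure and does not cover general Gibbs measures.

\subsection{Sketch of the proof}
Let $\HH_n$ be the $n$-th chaos of the Bernoulli measure, and let $\Pp_t$ be the semigroup of the Dirichlet form restricted to $\HH_{\ge2}=\bigoplus_{n\ge2}\HH_n$. The spatial Fourier transform $F$ of the covariance satisfies an exact identity
\begin{equation}\label{eq.key}
\boxed{F=\underbrace{\Gamma_{00}}_{\text{evolution inside }\HH_{\ge2}}+\underbrace{\overline{\mathsf m}*\CC*\mathsf m}_{\text{passage through }\HH_1}.}
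\end{equation}
The convolutions are in time, and every term is determined by correlations of $\Pp_t$. These are studied in the first two of the following three steps.

\subsubsection{Confinement}
The generator does not preserve the chaoses, and no $\ell^1$ contraction of the chaos coefficients is known. However, at time $t$ these coefficients live on sets of radius $O(\sqrt t)$, and it costs an energy of order $n/t$ to confine $n$ points to such a region. It follows that any polynomial decay of the low chaoses passes to the whole function. This replaces the spatial averaging and the entropy estimates of \cite{JLQY,GY}.

\subsubsection{Homogenization}
On each fixed chaos, $\Pp_t$ is within $O(t^{-\beta})$ of a heat semigroup, for a small $\beta>0$. We iterate this estimate over scales, in the spirit of the large-scale regularity theory of Avellaneda and Lin \cite{AL}. The resulting decay exponents are those of the heat equation in dimension $2d$, whatever the value of $\beta$. In particular, the projected current behaves like a two-particle dipole, whose moment we identify with $\DD'(\rho)$.

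\subsubsection{Memory equation}
The density correlation $\CC$ solves a Volterra equation whose kernel is a current correlation of $\Pp_t$. This is the projection method of Zwanzig \cite{Zw} and Mori \cite{Mo}; decompositions of the generator by degree were used for exclusion processes by Landim and Yau \cite{LY}. The first two steps give the tail of the kernel and its regularity in the wave number, and this is enough to expand \eqref{eq.key}.

\subsection{Organization of paper}
Section~\ref{sec.pre} fixes the notation. Confinement is proved in Section~\ref{sec.conf} and homogenization in Section~\ref{sec.hom}. They are combined in Section~\ref{sec.proj} to describe $\Pp_t$ at large times. Section~\ref{sec.mem} treats the memory equation and proves the two theorems. Three elementary inequalities are proved in Appendix~\ref{sec.app}. Apart from textbook facts, the only outside input is Proposition~\ref{prop.corr}; in particular \eqref{eq.GY} is not used.

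\section{Preliminaries}\label{sec.pre}

\subsection{Notations}
\subsubsection{Chaos expansion}
We write $\ip{f,g}:=\ip{fg}_\rho$ and $\norm{f}$ for the $L^2$ norm. Let
\[
\omega_x:=\chi^{-\frac12}(\eta_x-\rho),\qquad\omega_Y:=\prod_{y\in Y}\omega_y,\qquad f[Y]:=\ip{f,\omega_Y}.
\]
The functions $\omega_Y$, for finite $Y\subset\Zd$, form an orthonormal basis, and $\tau_x\omega_Y=\omega_{Y+x}$. Those with $|Y|=n$ span $\HH_n$. The corresponding projections are $\Pi_n$, $\Pi_{\le n}$ and $\Pi_{\ge n}$.

Let $\mathcal S_n$ be the space of symmetric functions on $(\Zd)^n$ with finite norm $\norm{\varphi}^2:=\frac1{n!}\sum|\varphi|^2$. Define $I_n\varphi:=\sum_{|Y|=n}\varphi(Y)\omega_Y$. Its adjoint $T_n$ is given by $T_nf(x_1,\dots,x_n)=f[\{x_1,\dots,x_n\}]$ for distinct points, and by zero otherwise. Thus $I_nT_n=\Pi_n$ and $\norm{T_nf}=\norm{\Pi_nf}$.

Fourier series are $\hat\varphi(p):=\sum_xe^{-\ii p\cdot x}\varphi(x)$, with $p$ in a power of $\T:=[-\pi,\pi]$. When $T_nf$ is summable, its \emph{mass} is $\mm_n(f):=\widehat{T_nf}(0)$. Since $\ip{\omega_Y}_{\rho+\epsilon}=(\epsilon\chi^{-1/2})^{|Y|}$, every local function satisfies
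\begin{equation}\label{eq.mass}
\mm_n(f)=\chi^{\frac n2}\tilde f^{(n)}(\rho).
\end{equation}

\subsubsection{Dirichlet forms and the projected semigroup}
Let $Y^b$ be the image of $Y$ under the transposition of the endpoints of $b$. Then $(\pi_bf)[Y]=f[Y^b]-f[Y]$. We set
\[
\sE(f,g):=\frac12\sum_b\ip{c_b\pi_bf,\pi_bg},\qquad\sE_0(f):=\frac12\sum_b\sum_Y|f[Y^b]-f[Y]|^2,
\]
so that $\sE_0(f)\le\sE(f,f)\le\lambda\sE_0(f)$. The form $\sE_0$ is a direct sum of bounded forms on the spaces $\HH_n$, so local functions are dense in $\{\sE_0<\infty\}$ for the form norm. They are a core for the self-adjoint operator $A:=-\LL$, whose form domain is therefore $\{\sE_0<\infty\}$.

The function $A\omega_0$ is local and centered, so $A$ is bounded on $\HH_1$. Removing the blocks of $A$ between $\HH_1$ and $\HH_{\ge2}$ is thus a bounded symmetric perturbation. Hence $A^\perp:=\Pi_{\ge2}A$, with domain $\operatorname{Dom}(A)\cap\HH_{\ge2}$, is self-adjoint on $\HH_{\ge2}$, and its form is the restriction of $\sE$. The \emph{projected semigroup} is $\Pp_t:=e^{-tA^\perp}$. It commutes with translations.

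\subsubsection{Geometry and symbols}
Let $\Lambda_R:=\{-R,\dots,R\}^d$, and let $r(Y):=\max_{y\in Y}|y|_\infty$, with $r(\emptyset)=0$. The weight $W_t$ is defined by
\[
(W_tf)[Y]:=e^{r(Y)/\sqrt t}f[Y].
\]
For $k\in\Rd$, we put
\[
\theta_j(k):=1-e^{\ii k_j},\qquad\sigma(k):=k\cdot\DD k,\qquad\sigma'(k):=k\cdot\DD'k .
\]

\subsubsection{Constants}
The exponents $\alpha,\beta,\gamma,\delta$ depend only on $d,\rr,\lambda$. Multiplicative constants may also depend on $\rho$ and on the local functions involved. In Sections~\ref{sec.conf}--\ref{sec.proj}, their dependence on $\rho$ is uniform on compact subsets of $(0,1)$.

\subsection{Currents}
Let $\bar c_j:=\ip{c_{0,e_j}}_\rho$. We split the current as
\begin{equation}\label{eq.defw}
\chi^{-\frac12}J_j=\bar c_j(\omega_0-\omega_{e_j})+w_j,\qquad w_j:=(c_{0,e_j}-\bar c_j)(\omega_0-\omega_{e_j}).
\end{equation}
By Hypothesis~\ref{hyp}(3), $w_j$ belongs to $\HH_{\ge2}$ and has mean zero at every density. So all its masses vanish, by \eqref{eq.mass}. The conservation law reads
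\begin{equation}\label{eq.cons}
A\eta_0=\sum_{j=1}^d(1-\tau_{-e_j})J_j,\qquad w:=\Pi_{\ge2}A\omega_0=\sum_{j=1}^d(1-\tau_{-e_j})w_j .
\end{equation}
The matrix \eqref{eq.defD} is also given by the Green--Kubo formula \cite[Part~II, Proposition~2.2]{Sp}:
\begin{equation}\label{eq.GK}
\DD=\lim_{t\to\infty}\DD^{(t)},\qquad\DD^{(t)}_{ij}:=\delta_{ij}\bar c_j-\frac1\chi\int_0^t\sum_x\ip{\tau_xJ_i,P_sJ_j}\dd s .
\end{equation}

\subsection{Inequalities for the chaos coefficients}
The next lemma is proved by path arguments in Appendix~\ref{sec.app}.

\begin{lemma}\label{lem.paths}
For integers $R,n\ge1$ and every $g$ with $\sE_0(g)<\infty$, we have
\begin{align}
\sum_{Y\subset\Lambda_R}|Y|\,g[Y]^2&\le C_1R^2\sE_0(g)+2\norm{g}^2,\label{eq.FK}\\
\norm{(1-\tau_{e_j})\Pi_ng}^2&\le C(n)\,\sE_0(g),\label{eq.shift}\\
\sum_{|Y|=n,\ Y\text{ contains a bond}}g[Y]^2&\le C(n)\norm{g}\,\sE_0(g)^{\frac12},\label{eq.trace}
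\end{align}
where $C_1$ depends only on $d$.
\end{lemma}

\section{Confinement to low chaoses}\label{sec.conf}

In this section $U_t$ is either $P_t$ on $L^2$ or $\Pp_t$ on $\HH_{\ge2}$. We prove that finitely many chaoses control the weighted norm of the solution.

\begin{proposition}\label{prop.conf}
There is $t_0(d,\rr,\lambda)\ge1$ such that the following holds whenever $s\ge t_0$ and $\norm{W_sg}<\infty$. For all $t\ge0$,
\begin{equation}\label{eq.Davies}
\norm{W_sU_tg}\le e^{Ct/s}\norm{W_sg}.
\end{equation}
Moreover, for each $a\ge0$ there are $n_a$ and $C_a$, independent of $s$ and $g$, such that for all $t\ge s$,
\begin{equation}\label{eq.conf}
\norm{W_tU_{t-s}g}\le C_a\Big(\frac st\Big)^a\norm{W_sg}+C_a\sup_{s\le t'\le t}\Big(\frac{t'}t\Big)^a\norm{\Pi_{\le n_a}U_{t'-s}g}.
\end{equation}
\end{proposition}

\subsection{Weighted energy estimate}
The following lemma is a version, for chaos coefficients, of the exponential weight method of Davies \cite{Da} and of the cutoff estimate of \cite{JLQY}.

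\begin{lemma}\label{lem.weight}
There are $\epsilon_0,C_0>0$, depending only on $d,\rr,\lambda$, with the following property. Let $\psi$ be a bounded $\epsilon$-Lipschitz function with $\epsilon\le\epsilon_0$, and let $W$ multiply $f[Y]$ by $W(Y):=e^{\psi(r(Y))}$. Then $W$ preserves the form domain, and
\[
2\sE(f,W^2f)\ge\sE_0(Wf)-C_0\epsilon^2\norm{Wf}^2 .
\]
\end{lemma}

\begin{proof}
Let $N_b$ be the set of sites within distance $\rr$ of $b$, and let $W_b$ be the weight $W_b(Y):=W(Y\cup N_b)$. It depends only on $Y\setminus N_b$, so it commutes with multiplication by $c_b$. With $g:=Wf$, we get
\begin{equation}\label{eq.conj}
2\sE(f,W^2f)=\sum_b\ip{c_b(\pi_bg+E_b^-),\pi_bg+E_b^+},\qquad E_b^\pm:=W_b^{\mp1}\pi_bW^{\pm1}g-\pi_bg .
\end{equation}
The coefficient $E_b^\pm[Y]$ vanishes unless $|Y\cap b|=1$. In that case $r(Y)$, $r(Y^b)$ and $r(Y\cup N_b)$ differ by at most $\rr+1$. Let $Y^*$ be one of $Y,Y^b$ with the larger radius, and $Y_*$ the other. From
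\[
W(Y^*)g[Y^*]-W(Y_*)g[Y_*]=W(Y_*)\big(g[Y^*]-g[Y_*]\big)+\big(W(Y^*)-W(Y_*)\big)g[Y^*],
\]
and the same identity for $W^{-1}$, we obtain
\[
|E_b^\pm[Y]|\le C\epsilon|(\pi_bg)[Y]|+C\epsilon\mathbf 1_{\{r(Y_*)<r(Y^*)\}}|g[Y^*]| .
\]
A move can lower the radius of $Y^*$ only if it displaces the unique point at which the radius is attained. So each $Y^*$ appears in the last term for at most $2d$ bonds, regardless of its cardinality. Therefore
\[
\sum_b\norm{E_b^\pm}^2\le C\epsilon^2\big(\sE_0(g)+\norm{g}^2\big).
\]
This holds for every $g$, and shows that $W^{\pm1}$ preserve the form domain. The inequality follows from \eqref{eq.conj}, the bounds $1\le c_b\le\lambda$ and Young's inequality, if $\epsilon_0$ is small.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.conf}]
Take $t_0:=\max\{1,\epsilon_0^{-2}\}$. In the weights we first replace $r$ by $\min\{r,R_0\}$. The estimates below are uniform in $R_0$ once it is large compared with the square root of the final time, and we let $R_0\to\infty$ at the end. The bound \eqref{eq.Davies} follows from Lemma~\ref{lem.weight} and Gr\"onwall's lemma.

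For \eqref{eq.conf}, put $g_t:=U_{t-s}g$, $G:=W_tg_t$ and $y(t):=\norm{G}^2$. Differentiating both the function and the weight, we find
\begin{equation}\label{eq.ODE}
\partial_ty\le\frac{C_0}ty-\mathcal Q,\qquad\mathcal Q:=\sE_0(G)+t^{-\frac32}\sum_Yr(Y)G[Y]^2 .
\end{equation}
Choose $M:=2(C_0+2a+1)$, $R:=\lfloor M\sqrt t\rfloor$ and an integer $n\ge\max\{4,C_1M^3\}$. We split the sum defining $y$ into the sets with $r(Y)>R$, the subsets of $\Lambda_R$ with more than $n$ points, and the other subsets of $\Lambda_R$. Using \eqref{eq.FK} for the second class gives
\begin{align*}
y&\le\frac1{M\sqrt t}\sum_Yr(Y)G[Y]^2+\frac{C_1M^2t\,\sE_0(G)+2y}n+e^{2M}\norm{\Pi_{\le n}g_t}^2\\
&\le\frac tM\mathcal Q+\frac y2+e^{2M}\norm{\Pi_{\le n}g_t}^2 .
\end{align*}
This is a lower bound for $\mathcal Q$. Inserted in \eqref{eq.ODE}, it yields
\[
\partial_t(t^{2a+1}y)\le Me^{2M}t^{2a}\norm{\Pi_{\le n}g_t}^2 .
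\]
Integration from $s$ to $t$ proves \eqref{eq.conf}.
\end{proof}

\subsection{First consequences}
Let $f,g$ be centered local functions. Only sets with $r(Y)\ge|x|_\infty-C$ occur in $\tau_xf$, so \eqref{eq.Davies} with $s=t+t_0$ gives
\begin{equation}\label{eq.offdiag}
|\ip{\tau_xf,U_tg}|\le Ce^{-|x|_\infty/\sqrt{t+t_0}}.
\end{equation}
Together with \eqref{eq.Davies}, this justifies the infinite sums and Fourier series used below.

\begin{lemma}\label{lem.mass}
If $\norm{W_sg}<\infty$ for some $s\ge t_0$, then $\mm_n(U_tg)=\mm_n(g)$ for all $n\ge2$ and $t\ge0$.
\end{lemma}

\begin{proof}
Let $\Theta_R:=\sum_{Y\subset\Lambda_R,|Y|=n}\omega_Y$. Only the bonds leaving $\Lambda_R$ contribute to $\LL\Theta_R$. Each term $c_b\pi_b\Theta_R$ is odd under the exchange along $b$, so it involves only sets that meet $b$, and these have $r(Y)\ge R$. Also $\norm{\LL\Theta_R}$ grows polynomially in $R$. By \eqref{eq.Davies}, the derivative $\partial_t\ip{\Theta_R,U_tg}=\ip{\LL\Theta_R,U_tg}$ tends to zero as $R\to\infty$, locally uniformly in $t$.
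\end{proof}

\begin{lemma}\label{lem.high}
For every local $u$ and integer $m\ge0$, we have $\norm{(1-\tau_{e_j})^mP_tu}\le C_mt^{-m/2}$.
\end{lemma}

\begin{proof}
We use induction on $m$; the case $m=0$ is clear. Write $g_m(t):=(1-\tau_{e_j})^mP_tu$. By \eqref{eq.shift} and the spectral theorem,
\[
\norm{\Pi_{\le n}g_m(t)}^2\le C(n)\sE_0(g_{m-1}(t))\le\frac{C(n)}t\norm{g_{m-1}(t/2)}^2\le Ct^{-m}.
\]
Now apply \eqref{eq.conf} with $a=m/2$, $s=t_0$ and $g=g_m(t_0)$.
\end{proof}

\section{Homogenization on every chaos}\label{sec.hom}

Let $\partial_{l,j}$ be the forward difference in direction $e_j$ of the $l$-th variable of $\varphi\in\mathcal S_n$. We write $\nabla\varphi$ and $\nabla^2\varphi$ for the families of all first and second differences. The homogenized operator and its semigroup are
\[
\bar A:=\sum_{l=1}^n\sum_{i,j=1}^d\DD_{ij}\partial_{l,i}^*\partial_{l,j},\qquad\Pb_t:=e^{-t\bar A}.
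\]
The symbol of $\bar A$ is $\sum_l\bar\sigma(p_l)$, where $\bar\sigma:=\sum_{i,j}\DD_{ij}\bar\theta_i\theta_j$. This function is real and even, and on $\T^d$ it satisfies
\begin{equation}\label{eq.symbol}
\bar\sigma(k)\ge c|k|^2,\qquad\bar\sigma(k)=\sigma(k)+O(|k|^4).
\end{equation}

\begin{proposition}\label{prop.hom}
There is $\beta>0$ such that, for all $n\ge2$ and $t\ge1$,
\[
\norm{T_n\Pp_t-\Pb_tT_n}_{\HH_{\ge2}\to\mathcal S_n}=\norm{\Pp_tI_n-I_n\Pb_t}_{\mathcal S_n\to\HH_{\ge2}}\le C(n)t^{-\beta}.
\]
\end{proposition}

The proof is a two-scale expansion. It extends the one in \cite{GY} for $n=1$; expansions with $n=2$ appear in \cite{GYZ,GZ}. Constants in this section may depend on $n$.

\subsection{Local corrector and centered flux}
Let $L=3^m$, and partition $\Zd$ into the cubes $Q_z:=z+(-\frac L2,\frac L2)^d\cap\Zd$, $z\in L\Zd$. Each bond has a unique representation $b=\{x,x+e_i\}$. We say that $b\in\mathcal B_z$ if $x\in Q_z$, and we put $\xi_b:=\omega_x-\omega_{x+e_i}$. Then $\norm{\xi_b}^2=2$ and
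\begin{equation}\label{eq.pib}
\pi_bV=\xi_b\sum_{Y\cap b=\emptyset}\big(V[Y\cup\{x+e_i\}]-V[Y\cup\{x\}]\big)\omega_Y .
\end{equation}
The following statement is \cite[Proposition~4.3]{GY}, where it is deduced from \cite{FGW}. We have divided the correctors by $\sqrt\chi$.

\begin{proposition}[\cite{FGW,GY}]\label{prop.corr}
There are $\alpha,C>0$, depending only on $d,\rr,\lambda$, such that the following holds for every $L=3^m$, $z\in L\Zd$ and $1\le j\le d$. There is a centered function $\phi_j^z$, depending only on the sites of $Q_z$ with no neighbor outside $Q_z$, such that $\norm{\phi_j^z}^2\le CL^{d+2}$. Moreover, the flux
\[
\mathbf g^z_{j,b}:=c_b(\delta_{ij}\xi_b+\pi_b\phi_j^z)-\DD_{ij}\xi_b,\qquad b=\{x,x+e_i\}\in\mathcal B_z,
\]
satisfies, for every local function $v$,
\begin{equation}\label{eq.flux}
\Big|\sum_{b\in\mathcal B_z}\ip{\mathbf g^z_{j,b},\pi_bv}\Big|\le C\chi^{-\frac12}L^{\frac d2-\alpha}\Big(\sum_{b\in\mathcal B_z}\norm{\pi_bv}^2\Big)^{\frac12}.
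\end{equation}
\end{proposition}

\subsection{Two-scale expansion}
Fix $\varphi\in\mathcal S_n$. For $Y=\{y_2,\dots,y_n\}$ and any $x\in\Zd$, possibly in $Y$, let
\[
\psi_j(x,Y):=\partial_{1,j}\varphi(x,y_2,\dots,y_n),\qquad\psi_j^z(Y):=L^{-d}\sum_{x\in Q_z}\psi_j(x,Y).
\]
In this subsection $Y$ always has $n-1$ points. Let $\hat Q_z:=Q_z+\Lambda_{\rr+2}$. We define the slopes and the two-scale expansion by
\[
s_j^z:=\sum_{Y\cap\hat Q_z=\emptyset}\psi_j^z(Y)\omega_Y,\qquad\tilde\varphi:=I_n\varphi+\sum_z\sum_{j=1}^ds_j^z\phi_j^z .
\]
The slope $s_j^z$ is independent of the corrector and of the flux in its own cube. Since $\phi_j^z$ is centered, $\tilde\varphi$ belongs to $\HH_{\ge n}$.

\begin{lemma}\label{lem.twoscale}
We have $\norm{\tilde\varphi-I_n\varphi}\le CL\norm{\nabla\varphi}$ and $\sE_0(\tilde\varphi)<\infty$. For every $V$ in the form domain,
\begin{multline}\label{eq.twoscale}
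|\sE(\tilde\varphi,V)-\ip{I_n\bar A\varphi,V}|\le C\big(L^{-\alpha}\norm{\nabla\varphi}+L^{\frac32}\norm{\nabla\varphi}^{\frac12}\norm{\nabla^2\varphi}^{\frac12}\big)\sE_0(V)^{\frac12}\\
+C\norm{\nabla^2\varphi}\,\norm{V}^{\frac12}\sE_0(V)^{\frac14}.
\end{multline}
\end{lemma}

\begin{proof}
Write $\mathcal N:=\norm{\nabla\varphi}\norm{\nabla^2\varphi}$, and note that $\norm{\nabla^2\varphi}^2\le C\mathcal N$.

\step{Step~1: almost orthogonality.}
Suppose that $X_z\in\HH_{n-1}$ does not depend on the sites of $Q_z$. A set $Z$ can occur in $X_z\phi_j^z$ only if it meets $Q_z$ and $|Z\setminus Q_z|=n-1$. For a given $Z$, this happens for at most $n$ cubes. By independence,
\begin{equation}\label{eq.ortho}
\Big\Vert\sum_zX_z\phi_j^z\Big\Vert^2\le n\sum_z\norm{X_z}^2\norm{\phi_j^z}^2\le CL^{d+2}\sum_z\norm{X_z}^2 .
\end{equation}
Jensen's inequality gives $L^d\sum_z\norm{s_j^z}^2\le C\norm{\nabla\varphi}^2$, and the first assertion follows.

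\step{Step~2: the gradient of $\tilde\varphi$.}
On a copy of $\mathbb Z$, one has $\sup|f|^2\le2\norm{f}_{\ell^2}\norm{\partial f}_{\ell^2}$. We apply this to $x\mapsto\psi_j(x,Y)$ on each line parallel to $e_1$, and sum using the Cauchy--Schwarz inequality. For $R\ge1$, this gives
\begin{equation}\label{eq.diag}
\sum_Y\sum_{x:\operatorname{dist}(x,Y)\le R}|\psi_j(x,Y)|^2\le CR\,\mathcal N .
\end{equation}
Let $b=\{x,x+e_i\}\in\mathcal B_z$. Then $\pi_bs_j^z=0$, and $\pi_b\phi_j^{z'}=0$ for $z'\ne z$. Hence, by \eqref{eq.pib},
\begin{equation}\label{eq.grad}
\pi_b\tilde\varphi=\sum_js_j^z(\delta_{ij}\xi_b+\pi_b\phi_j^z)+\xi_b\varepsilon_{b,i}+\varepsilon_b^*,
\end{equation}
where
\[
\varepsilon_{b,j}:=\sum_{Y\cap b=\emptyset}\psi_j(x,Y)\omega_Y-s_j^z,\qquad\varepsilon_b^*:=\sum_{z'}\sum_j(\pi_bs_j^{z'})\phi_j^{z'}.
\]
In $\varepsilon_{b,j}$, the sets avoiding $\hat Q_z$ are controlled by the Poincar\'e inequality in $Q_z$, and the others by \eqref{eq.diag}. Thus
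\begin{equation}\label{eq.err1}
\sum_b\norm{\varepsilon_{b,j}}^2\le CL^2\norm{\nabla^2\varphi}^2+CL\mathcal N\le CL^2\mathcal N .
\end{equation}
If $\pi_bs_j^{z'}\ne0$, then $b$ is not contained in $\hat Q_{z'}$, so it avoids $Q_{z'}$. Therefore \eqref{eq.ortho} applies to $\varepsilon_b^*$. A nonzero coefficient of $\pi_bs_j^{z'}$ is either a difference $\psi_j^{z'}(Y^b)-\psi_j^{z'}(Y)$, or equals $\pm\psi_j^{z'}(Y)$ for a set $Y$ with a point adjacent to $\hat Q_{z'}$. Each set is moved by at most $2dn$ bonds. Jensen's inequality and \eqref{eq.diag} now give
\begin{equation}\label{eq.err2}
\sum_b\norm{\varepsilon_b^*}^2\le CL^2\big(\norm{\nabla^2\varphi}^2+L\mathcal N\big)\le CL^3\mathcal N .
\end{equation}
In particular $\sE_0(\tilde\varphi)<\infty$.

\step{Step~3: flux replacement.}
Let $v$ be the conditional expectation of $s_j^zV$ given the configuration in $\hat Q_z$. For $b\in\mathcal B_z$, we have
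\[
\ip{s_j^z\mathbf g^z_{j,b},\pi_bV}=\ip{\mathbf g^z_{j,b},\pi_bv},\qquad\norm{\pi_bv}\le\norm{s_j^z}\norm{\pi_bV},
\]
because $s_j^z$ is independent of that configuration. By \eqref{eq.flux} and the Cauchy--Schwarz inequality,
\[
\sum_{z,j}\Big|\sum_{b\in\mathcal B_z}\ip{s_j^z\mathbf g^z_{j,b},\pi_bV}\Big|\le CL^{-\alpha}\norm{\nabla\varphi}\sE_0(V)^{\frac12}.
\]
We combine this with \eqref{eq.grad}--\eqref{eq.err2}, and use \eqref{eq.err1} once more to replace $s_j^z$ by $s_j^z+\varepsilon_{b,j}$. Up to the first term on the right of \eqref{eq.twoscale}, the quantity $\sE(\tilde\varphi,V)$ is then equal to
\begin{equation}\label{eq.almost}
\sum_{i,j}\DD_{ij}\sum_x\sum_{Y\cap\{x,x+e_i\}=\emptyset}\psi_j(x,Y)\big(V[Y\cup\{x+e_i\}]-V[Y\cup\{x\}]\big).
\end{equation}

\step{Step~4: removing the exclusion rule.}
For $|Z|=n$, the coefficient of $V[Z]$ in \eqref{eq.almost} is
\[
\sum_{i,j}\DD_{ij}\sum_{y\in Z}\Big(\psi_j(y-e_i,Z\setminus\{y\})\mathbf 1_{\{y-e_i\notin Z\}}-\psi_j(y,Z\setminus\{y\})\mathbf 1_{\{y+e_i\notin Z\}}\Big).
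\]
Without the indicators, this would be $\bar A\varphi(Z)$. The difference is
\[
\sum_{i,j}\DD_{ij}\sum_{y:\{y,y+e_i\}\subset Z}\Big(\psi_j(y,Z\setminus\{y\})-\psi_j(y,Z\setminus\{y+e_i\})\Big).
\]
It is a sum of second differences of $\varphi$, and it vanishes unless $Z$ contains a bond. By \eqref{eq.trace}, its contribution is bounded by the last term of \eqref{eq.twoscale}.
\end{proof}

\subsection{From the resolvent to the semigroup}

\begin{proof}[Proof of Proposition~\ref{prop.hom}]
The two operators are adjoint to each other, so their norms agree. We extend all pairings bilinearly to complex functions. Let $|\arg\zeta|\le\frac{3\pi}4$ and $0<|\zeta|\le1$. Take unit vectors $h\in\mathcal S_n$ and $f\in\HH_{\ge2}$, and put $\varphi:=(\zeta+\bar A)^{-1}h$ and $V:=(\zeta+A^\perp)^{-1}f$. By \eqref{eq.symbol} and the spectral theorem,
\[
\norm{\nabla\varphi}+\sE_0(V)^{\frac12}\le C|\zeta|^{-\frac12},\qquad\norm{\nabla^2\varphi}+|\zeta|\norm{V}\le C .
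\]
Testing the equation for $V$ with $\tilde\varphi\in\HH_{\ge2}$ gives
\[
\ip{f,I_n\varphi}-\ip{V,I_nh}=\ip{f-\zeta V,I_n\varphi-\tilde\varphi}+\sE(\tilde\varphi,V)-\ip{I_n\bar A\varphi,V}.
\]
By Lemma~\ref{lem.twoscale}, this is at most $C|\zeta|^{-1}(L^{-\alpha}+L^{3/2}|\zeta|^{1/4})$ in modulus. Choose $L$ comparable to $|\zeta|^{-1/12}$, and set $\beta:=\min\{\alpha,1\}/12$. We obtain
\[
\norm{(\zeta+\bar A)^{-1}T_n-T_n(\zeta+A^\perp)^{-1}}\le C|\zeta|^{\beta-1}.
\]
This bound is trivial for $|\zeta|\ge1$. To conclude, integrate against $e^{t\zeta}/(2\pi\ii)$ along the contour made of the rays $\arg\zeta=\pm\frac{3\pi}4$, $|\zeta|\ge1/t$, and the arc of radius $1/t$ joining them through the positive axis.
\end{proof}

\section{Relaxation of the projected semigroup}\label{sec.proj}

Besides $w_1,\dots,w_d$ from \eqref{eq.defw}, fix an arbitrary local function $w_0\in\HH_{\ge2}$. For $0\le i,j\le d$, define
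\[
\Gamma_{ij}(k,t):=\sum_xe^{-\ii k\cdot x}\ip{\tau_xw_i,\Pp_tw_j}.
\]
To each index we attach a degree $\nu_j$ and a homogeneous polynomial $q_j$ of that degree:
\begin{equation}\label{eq.defq}
\nu_0:=0,\quad q_0:=\mm_2(w_0);\qquad\nu_j:=1,\quad q_j(k):=\ii\sqrt\chi\,(\DD'k)_j\quad(j\ge1).
\end{equation}
A pair of diffusive modes with total wave number $k$ is described by
\begin{equation}\label{eq.defS}
S(k,t):=\mathbf 1_{\{t\ge1\}}\int_{\Rd}e^{-t\sigma(p)-t\sigma(k-p)}\frac{\dd p}{(2\pi)^d}=\mathbf 1_{\{t\ge1\}}\frac{e^{-t\sigma(k)/2}}{\sqrt{(8\pi t)^d\det\DD}} .
\end{equation}
The aim of this section is to show that these pairs dominate the correlations of $\Pp_t$.

\begin{proposition}\label{prop.kernel}
There is $\gamma\in(0,\frac14]$ such that, for all integers $l\ge0$, all $k\in\T^d$ and $t\ge0$,
\[
\Big|\nabla_k^l\Big(\Gamma_{ij}-\frac12\bar q_iq_jS\Big)(k,t)\Big|\le C_l(1+t)^{-\frac{d+\nu_i+\nu_j-l}2-\gamma}.
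\]
\end{proposition}

\subsection{Decay and asymptotic profile}
For $s\ge1$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq.moments}
\sup_p|\nabla_p^l\widehat{T_ng}(p)|\le C(n,l)\,s^{\frac{nd}4+\frac l2}\norm{W_sg}.
\end{equation}

\begin{lemma}\label{lem.onestep}
Let $N\in\{2,3\}$, $\nu\in\{0,1\}$ and $t\ge s\ge t_0$. Let $g\in\HH_{\ge N}$ satisfy $\norm{W_sg}<\infty$. If $\nu=1$, assume that all masses of $g$ vanish. Then
\[
\norm{W_t\Pp_{t-s}g}\le C\Big(\Big(\frac st\Big)^{\frac{Nd}4+\frac\nu2}+s^{-\beta}\Big)\norm{W_sg}.
\]
\end{lemma}

\begin{proof}
Let $a:=\frac{Nd}4+\frac\nu2$ and assume $\norm{W_sg}=1$. We have $T_ng=0$ for $n<N$, and $|\widehat{T_ng}(p)|\le Cs^{nd/4}(\sqrt s|p|)^\nu$ by \eqref{eq.moments}. For $t'\ge2s$, Plancherel's identity and \eqref{eq.symbol} give $\norm{\Pb_{t'-s}T_ng}\le C(n)(s/t')^a$. By Proposition~\ref{prop.hom},
\[
\norm{\Pi_n\Pp_{t'-s}g}\le C(n)\big((s/t')^a+s^{-\beta}\big).
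\]
This is trivially true for $s\le t'\le2s$ as well. Insert it in \eqref{eq.conf}.
\end{proof}

Fix $j\in\{0,\dots,d\}$, and write $f_t:=\Pp_tw_j$, $\nu:=\nu_j$ and $a:=\frac{d+\nu}2$. By Lemma~\ref{lem.mass} and symmetry, the Taylor polynomial of order $\nu$ of $\widehat{T_2f_s}$ at the origin has the form $q^{(s)}(p_1+p_2)$, with $q^{(s)}$ homogeneous of degree $\nu$. For $j=0$ it is the constant $q_0$. Put $\mathcal G_t(p):=e^{-t\sigma(p_1)-t\sigma(p_2)}$.

\begin{lemma}\label{lem.profile}
The polynomials $q^{(s)}$ converge to a limit $q^{(\infty)}$ as $s\to\infty$, locally uniformly in $\rho$ if $j\ge1$. There is $\gamma_1(d,\rr,\lambda)\in(0,\frac14]$ such that, for large $t$,
\[
\norm{\Pi_{\ge3}f_t}+\norm{\widehat{T_2f_t}-q^{(\infty)}(p_1+p_2)\mathcal G_t}_{L^2(\T^{2d})}\le Ct^{-a-\gamma_1}.
\]
\end{lemma}

\begin{proof}
\textit{Step~1: almost optimal decay.}
Let $y(t):=\norm{W_tf_t}$, which is bounded on $[t_0,\infty)$ by \eqref{eq.Davies}. Lemmas~\ref{lem.mass} and~\ref{lem.onestep} give $y(Ms)\le C(M^{-a}+s^{-\beta})y(s)$ for $M\ge1$. Given $\kappa>0$, choose $M>1$ with $2C\le M^\kappa$. Then $y(Ms)\le M^{-a+\kappa}y(s)$ for all large $s$, and iteration yields
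\[
y(t)\le C_\kappa t^{-a+\kappa}.
\]
Now fix $\epsilon\in(0,\frac12)$ with $\epsilon(d+1)\le(1-\epsilon)\beta$. Let $t$ be large and $s\in[t^{1-\epsilon},2t^{1-\epsilon}]$. Taking $\kappa=\epsilon/8$, we have
\begin{equation}\label{eq.small}
\big((s/t)^{a+\frac14}+s^{-\beta}\big)y(s)\le Ct^{-a-\frac\epsilon8}.
\end{equation}

\step{Step~2: the higher chaoses.}
Write $f_t=\Pp_{t-s}I_2T_2f_s+\Pp_{t-s}\Pi_{\ge3}f_s$. By Proposition~\ref{prop.hom}, the first term is within $Ct^{-\beta}y(s)$ of $\HH_2$. Lemma~\ref{lem.onestep} with $N=3$ bounds the second by $C((s/t)^{a+d/4}+s^{-\beta})y(s)$. Hence $\norm{\Pi_{\ge3}f_t}\le Ct^{-a-\epsilon/8}$.

\step{Step~3: the second chaos.}
Proposition~\ref{prop.hom} gives $\norm{T_2f_t-\Pb_{t-s}T_2f_s}\le Ct^{-\beta}y(s)$. By \eqref{eq.moments},
\[
|q^{(s)}(p_1+p_2)|\le C|p|^\nu s^ay(s),\qquad|\widehat{T_2f_s}(p)-q^{(s)}(p_1+p_2)|\le C|p|^{\nu+1}s^{a+\frac12}y(s).
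\]
By \eqref{eq.symbol}, the multiplier of $\Pb_{t-s}$ differs from $\mathcal G_t$ by at most $C(s|p|^2+t|p|^4)e^{-ct|p|^2}$. The norm of $|p|^le^{-ct|p|^2}$ in $L^2(\mathbb R^{2d})$ is $Ct^{-(d+l)/2}$. Using \eqref{eq.small}, we get
\begin{equation}\label{eq.profile}
\norm{\widehat{T_2f_t}-q^{(s)}(p_1+p_2)\mathcal G_t}_{L^2(\T^{2d})}\le C\big((s/t)^{a+\frac12}+t^{-\beta}\big)y(s)\le Ct^{-a-\frac\epsilon8}.
\end{equation}

\step{Step~4: convergence of $q^{(s)}$.}
For $q$ homogeneous of degree $\nu$, the norm of $q(p_1+p_2)\mathcal G_t$ is comparable to $|q|t^{-a}$, where $|q|$ is the size of its coefficients. Given a large $s$ and $s'\in[s,2s]$, apply \eqref{eq.profile} to both, with $t^{1-\epsilon}=s$. This gives $|q^{(s)}-q^{(s')}|\le Cs^{-\epsilon/8}$. Summing over dyadic scales shows that the limit exists and that $|q^{(s)}-q^{(\infty)}|\le Cs^{-\epsilon/8}$. The lemma follows with $\gamma_1:=\epsilon/16$.
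\end{proof}

\subsection{Identification of the dipole}

\begin{lemma}\label{lem.dipole}
For $1\le i,j\le d$, we have
\begin{equation}\label{eq.k0}
\Gamma_{ij}(0,t)=\frac1\chi\sum_x\ip{\tau_xJ_i,P_tJ_j}.
\end{equation}
The matrix $\DD$ is $C^1$ on $(0,1)$, and the limit $q^{(\infty)}$ associated with $w_j$ is the polynomial $q_j$ of \eqref{eq.defq}.
\end{lemma}

\begin{proof}
\textit{Step~1: comparison of the two semigroups.}
By \eqref{eq.cons}, every $g\in\operatorname{Dom}(A^\perp)$ satisfies
\[
(A-A^\perp)g=\Pi_1Ag=\sum_{l=1}^d(1-\tau_{e_l})\sum_x\ip{\tau_xw_l,g}\omega_x .
\]
Duhamel's formula and \eqref{eq.defw} then give
\begin{equation}\label{eq.gradient}
\chi^{-\frac12}P_tJ_j=\Pp_tw_j+\sum_{l=1}^d(1-\tau_{e_l})G_l,
\end{equation}
where
\[
G_l:=\delta_{lj}\bar c_jP_t\omega_0-\int_0^tP_{t-s}\sum_x\ip{\tau_xw_l,\Pp_sw_j}\omega_x\dd s .
\]
By \eqref{eq.Davies} we have $\norm{W_{t_0}G_l}<\infty$, and by Lemma~\ref{lem.mass} we have $\mm_2(G_l)=0$. Differences of translates disappear when summed over all translations, so \eqref{eq.gradient} and \eqref{eq.defw} imply \eqref{eq.k0}. Moreover, the Fourier transform of $T_2(1-\tau_{e_l})G_l$ is $O(|p|^2)$. Therefore
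\begin{equation}\label{eq.qt}
q^{(t)}(k)=-\ii\chi^{-\frac12}\sum_{x,y}(k\cdot x)\,T_2(P_tJ_j)(x,y).
\end{equation}

\step{Step~2: differentiation in the density.}
Let $D_xf$ be the difference between the values of $f$ with $\eta_x=1$ and with $\eta_x=0$. Then $\ip{\eta_x-\rho,f}=\chi\ip{D_xf}_\rho$ and $T_2f(x,y)=\chi\ip{D_xD_yf}_\rho$. We claim that
\begin{equation}\label{eq.firstmoment}
\sum_xx_i\ip{D_xP_tJ_j}_\rho=-\DD^{(t)}_{ij}(\rho).
\end{equation}
Indeed, both sides equal $-\delta_{ij}\bar c_j$ at $t=0$. By reversibility, \eqref{eq.cons} and a summation by parts, both have time derivative $\chi^{-1}\sum_x\ip{\tau_xJ_i,P_tJ_j}$.

The function $P_tJ_j$ does not depend on $\rho$. Since the rates are bounded and of finite range, \cite[Theorem~I.3.9]{Li} gives $\norm{D_xP_tJ_j}_\infty\le C_te^{-|x|}$, and hence $\norm{D_xD_yP_tJ_j}_\infty\le2C_te^{-\max\{|x|,|y|\}}$. We may thus differentiate \eqref{eq.firstmoment} term by term, using $\partial_\rho\ip{f}_\rho=\sum_y\ip{D_yf}_\rho$. Comparing with \eqref{eq.qt}, we find
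\[
q^{(t)}(k)=\ii\sqrt\chi\sum_ik_i\,\partial_\rho\DD^{(t)}_{ij}(\rho).
\]
By Lemma~\ref{lem.profile}, the continuous functions $\partial_\rho\DD^{(t)}$ converge locally uniformly as $t\to\infty$. By \eqref{eq.GK}, $\DD^{(t)}$ converges pointwise to $\DD$. So $\DD$ is $C^1$ and $\partial_\rho\DD^{(t)}\to\DD'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.kernel}]
Bounded times are covered by \eqref{eq.offdiag}. For large $t$, write $\ip{\tau_xw_i,\Pp_tw_j}=\ip{\tau_x\Pp_{t/2}w_i,\Pp_{t/2}w_j}$ and apply Lemmas~\ref{lem.profile} and~\ref{lem.dipole} to both factors. Plancherel's identity in $\mathcal S_2$ and the substitution $k=p_1+p_2$ give, uniformly in $x$,
\[
\ip{\tau_xw_i,\Pp_tw_j}=\int_{\Rd}e^{\ii k\cdot x}\,\frac12\bar q_iq_jS(k,t)\frac{\dd k}{(2\pi)^d}+O\big(t^{-d-\frac{\nu_i+\nu_j}2-\gamma_1}\big).
\]
The left side and the integral are both $O(e^{-c|x|/\sqrt t})$, by \eqref{eq.offdiag} and \eqref{eq.defS}. We multiply the error by $|x|^l$ and sum over $x$, splitting the sum at $|x|=t^{1/2+\kappa}$ with $(d+l)\kappa=\gamma_1/2$. The result is $O(t^{-(d+\nu_i+\nu_j-l)/2-\gamma_1/2})$. By Poisson summation, the Fourier series of the integral equals $\frac12\bar q_iq_jS$ on $\T^d$, up to an error that is exponentially small in $t$ together with its derivatives. Take $\gamma:=\gamma_1/2$.
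\end{proof}

\section{Expansion via the memory equation}\label{sec.mem}

We may assume that $u$ is centered. Write
\[
u=\sum_xh(x)\omega_x+w_0,\qquad w_0:=\Pi_{\ge2}u .
\]
By \eqref{eq.mass}, $\hat h(0)=\sqrt\chi\,\tilde u'$ and $q_0=\chi\tilde u''$. The function
\[
F(k,t):=\sum_xe^{-\ii k\cdot x}\ip{\tau_xu,P_tu}
\]
is nonnegative and even in $k$. Functions of time are extended by zero to negative times, and $*$ denotes convolution in time at fixed $k$. We set
\[
E(k,t):=e^{-t\sigma(k)},\qquad E_2:=E*E=tE,\qquad d_*:=\min\{d,2\}.
\]
\emph{From now on, we redefine $S:=0$ when $d\ge3$.} Let
\begin{equation}\label{eq.defN}
N:=\frac{\chi^2}2\Big((\tilde u'')^2S-2\tilde u'\tilde u''\sigma'\,S*E+(\tilde u')^2(\sigma')^2\,S*E_2\Big).
\end{equation}

\begin{proposition}\label{prop.F}
There are $\delta>0$ and real homogeneous polynomials $\mathsf Q_2,\mathsf Q_4$ of degrees $2$ and $4$, both zero if $d=1$, such that
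\[
\int_{\T^d}\big|F-\big(\chi(\tilde u')^2+\mathsf Q_2+t\mathsf Q_4\big)E-N\big|(k,t)\dd k=O\big(t^{-\frac{d+d_*}2-\delta}\big).
\]
\end{proposition}

\subsection{The memory equation}
Let $\CC(k,t):=\sum_xe^{-\ii k\cdot x}\ip{\omega_x,P_t\omega_0}$. This is the multiplier of $\Pi_1P_t\Pi_1$, so $0\le\CC\le1$. With all indices running from $1$ to $d$, define
\[
\mathsf a:=\sum_j\bar c_j|\theta_j|^2,\qquad K:=\sum_{i,j}\bar\theta_i\theta_j\Gamma_{ij},\qquad\mu:=\sum_j\bar\theta_j\Gamma_{j0}.
\]
By \eqref{eq.cons}, $\mathsf a$ is the multiplier of $\Pi_1A\Pi_1$, while $K$ and $\mu$ are the Fourier series of $\ip{\tau_xw,\Pp_tw}$ and $\ip{\tau_xw,\Pp_tw_0}$. In particular $K$ is even in $k$. Let $\mathsf m$ be the measure $\hat h(k)\delta_0-\mu(k,t)\dd t$ on $[0,\infty)$.

\begin{lemma}\label{lem.memory}
We have $\partial_t\CC=-\mathsf a\CC+K*\CC$ and $F=\Gamma_{00}+\overline{\mathsf m}*\CC*\mathsf m$.
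\end{lemma}

\begin{proof}
Write $P_tu=\sum_xh_t(x)\omega_x+v_t$ with $v_t\in\HH_{\ge2}$. Projecting the evolution equation on $\HH_{\ge2}$ and solving it gives
\begin{equation}\label{eq.vt}
v_t=\Pp_tw_0-\int_0^t\Pp_{t-s}\sum_xh_s(x)\tau_xw\dd s .
\end{equation}
Inserting this in the projection on $\HH_1$, we get
\[
\partial_t\hat h_t=-\mathsf a\hat h_t+\int_0^tK(t-s)\hat h_s\dd s-\mu(t).
\]
For $u=\omega_0$, this is the equation for $\CC$. For general $u$, uniqueness for linear Volterra equations gives $\hat h_t=(\CC*\mathsf m)(t)$. Finally, pairing $P_tu$ with $\tau_xu$ and using \eqref{eq.vt} yields
\[
F(t)=\overline{\hat h}\,\hat h_t+\Gamma_{00}(t)-\int_0^t\bar\mu(t-s)\hat h_s\dd s .\qedhere
\]
\end{proof}

\subsection{Expansion at low frequency}

\begin{proof}[Proof of Proposition~\ref{prop.F}]
\textit{Step~0: reduction and conventions.}
Fix a small $\kappa>0$. By Lemma~\ref{lem.high},
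\[
\int_{\T^d}|\theta_j|^{2m}F(k,t)\frac{\dd k}{(2\pi)^d}=\norm{(1-\tau_{e_j})^mP_{t/2}u}^2\le C_mt^{-m}.
\]
Since $F\ge0$, its integral over $|k|>t^{-1/2+\kappa}$ decays faster than every power of $t$. The same is true of the explicit terms, which carry a factor at most $e^{-t\sigma/2}$. We therefore assume that $t$ is large and
\[
|k|\le t^{-\frac12+\kappa}.
\]
We write $O_*(t^{-b})$ for a quantity bounded by $C_\kappa t^{-b+C'\kappa}$, with $C'$ a numerical constant. A term is \emph{negligible} if it is $O_*(t^{-(d_*+\gamma)/2})$. A term is \emph{regular} if it equals $t^j\mathsf Q(k)E(k,t)$, with $j\in\{0,1\}$ and $\mathsf Q$ a homogeneous polynomial of degree $2j+l$, where $1\le l\le d_*$. We write $X\equiv X'$ if $X-X'$ is a finite sum of regular and negligible terms. Our goal is
\begin{equation}\label{eq.goal}
F\equiv\chi(\tilde u')^2E+N .
\end{equation}

\step{Step~1: bounds on the kernels.}
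Let $R_{ij}:=\Gamma_{ij}-\frac12\bar q_iq_jS$. Proposition~\ref{prop.kernel} implies
\begin{equation}\label{eq.R}
|\nabla_k^l\Gamma_{ij}(k,s)|\le C(1+s)^{-\frac{d_*+\nu_i+\nu_j-l}2},\quad|\nabla_k^lR_{ij}(k,s)|\le C(1+s)^{-\frac{d_*+\nu_i+\nu_j-l}2-\gamma}.
\end{equation}
For $d\ge3$, the Gaussian term of that proposition has been absorbed in the second bound, which is possible since $\gamma\le\frac12$. For $i,j\ge1$, we deduce
\begin{align}
\int_0^\infty R_{ij}\dd s&=(\text{polynomial of degree}\le d_*)+O(|k|^{d_*+\gamma}),\label{eq.T1}\\
\int_0^\infty R_{j0}\dd s&=(\text{polynomial of degree}\le d_*-1)+O(|k|^{d_*-1+\gamma}),\label{eq.T2}\\
\int_0^\infty sR_{ij}\dd s&=\text{constant}+O(|k|^\gamma)\qquad\text{if }d_*=2.\label{eq.T3}
\end{align}
Indeed, let $l$ be the stated degree in each case. By \eqref{eq.R}, the Taylor remainder of order $l$ of the integrand is at most
\[
C|k|^l(1+s)^{-1-\gamma}\min\{1,|k|\sqrt{1+s}\}\le C|k|^{l+\gamma}(1+s)^{-1-\frac\gamma2}.
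\]
We shall also use
\begin{equation}\label{eq.vertex}
\sum_{j=1}^d\theta_jq_j=\sqrt\chi\,\sigma'+O(|k|^3),\qquad\int_0^tS\dd s\le C\int_0^t(1+s)^{-\frac{d_*}2}\dd s=O_*(t^{1-\frac{d_*}2}).
\end{equation}

\step{Step~2: one iteration of the memory equation.}
By Lemma~\ref{lem.memory},
\[
\CC=E+H*\CC,\qquad H:=K*E-(\mathsf a-\sigma)E .
\]
Let $K_2(k,s):=\sum_{i,j\ge1}k_ik_j\Gamma_{ij}(0,s)$, so that $|K_2|\le C|k|^2(1+s)^{-1-d_*/2}$. The Green--Kubo formula \eqref{eq.GK} and \eqref{eq.k0} give
\begin{equation}\label{eq.cancel}
\mathsf a-\sigma=\int_0^\infty K_2\dd s+O(|k|^4).
\end{equation}
Since $K$ is even, $K_2$ is its Taylor polynomial of order three. By \eqref{eq.R}, for $s\le t$,
\[
|K-K_2|(k,s)\le Ct^{2\kappa}|k|^4(1+s)^{-\frac{d_*}2}.
\]
Using also $|E(s-s')-E(s)|\le\sigma s'$ for $0\le s'\le s$, we find, for $s\le t$,
\[
|H(s)|\le C|k|^2(1+s)^{-\frac{d_*}2}+Ct^{2\kappa}|k|^4\int_0^t(1+s')^{-\frac{d_*}2}\dd s' .
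\]
Thus $\int_0^t|H|\dd s=O_*(t^{-d_*/2})$. Since $0\le\CC\le1$, it follows that
\begin{equation}\label{eq.Born}
\sup_{[0,t]}|\CC-E|=O_*(t^{-\frac{d_*}2}),\qquad(\CC-E)(t)=(H*E)(t)+O_*(t^{-d_*}).
\end{equation}

\step{Step~3: the density correlation.}
We have $H*E=K*E_2-(\mathsf a-\sigma)E_2$. By \eqref{eq.vertex},
\[
K=\frac\chi2(\sigma')^2S+O(|k|^5S)+K^\circ,\qquad K^\circ:=\sum_{i,j\ge1}\bar\theta_i\theta_jR_{ij}.
\]
The middle term is negligible after convolution with $E_2$. For all $s\ge0$, we have
\begin{gather*}
|E_2(t-s)-E_2(t)|\le\min\{s,t\},\\
|E_2(t-s)-E_2(t)+s(1-t\sigma)E(t)|\le Ct^{2\kappa}s\min\{1,s/t\}.
\end{gather*}
We use the first inequality if $d_*=1$ and the second if $d_*=2$. Since $|K^\circ|\le C|k|^2(1+s)^{-1-d_*/2-\gamma}$, they give
\[
(K^\circ*E_2)(t)=tE(t)\int_0^\infty K^\circ\dd s-\mathbf 1_{\{d_*=2\}}(1-t\sigma)E(t)\int_0^\infty sK^\circ\dd s+O_*(t^{-\frac{d_*}2-\gamma}).
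\]
The second term is $\equiv0$, by \eqref{eq.T3}. Since $q_j(0)=0$ for $j\ge1$, the quadratic part of $\int_0^\infty K^\circ\dd s$ is $\int_0^\infty K_2\dd s$. By \eqref{eq.cancel}, it cancels the quadratic part of $\mathsf a-\sigma$. By \eqref{eq.T1}, the higher-order parts produce only regular and negligible terms. With \eqref{eq.Born}, we conclude that
\begin{equation}\label{eq.Cexp}
\CC-E\equiv\frac\chi2(\sigma')^2\,S*E_2 .
\end{equation}

\step{Step~4: the observable.}
By \eqref{eq.R}, the total variation of $\mathsf m-\hat h(0)\delta_0$ on $[0,t]$ is $O_*(t^{-1/2})$. So \eqref{eq.Born} and \eqref{eq.Cexp} give
\begin{equation}\label{eq.F1}
\overline{\mathsf m}*(\CC-E)*\mathsf m\equiv\frac{\chi^2}2(\tilde u')^2(\sigma')^2\,S*E_2 .
\end{equation}
It remains to treat
\[
\Gamma_{00}+\overline{\mathsf m}*E*\mathsf m=\Gamma_{00}+|\hat h|^2E-2\operatorname{Re}\big(\overline{\hat h}\,\mu*E\big)+\bar\mu*\mu*E .
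\]
By \eqref{eq.R} and Taylor's formula,
\begin{equation}\label{eq.F2}
\Gamma_{00}+|\hat h|^2E\equiv\frac{\chi^2}2(\tilde u'')^2S+\chi(\tilde u')^2E .
\end{equation}
Next, \eqref{eq.vertex} gives
\[
\mu=\frac12\chi^{\frac32}\tilde u''\sigma'S+O(|k|^3S)+\mu^\circ,\qquad\mu^\circ:=\sum_{j\ge1}\bar\theta_jR_{j0}.
\]
We have $|\mu^\circ|\le C|k|(1+s)^{-(d_*+1)/2-\gamma}$ and $|E(t-s)-E(t)|\le Ct^{2\kappa}\min\{1,s/t\}$. Hence
\[
(\mu^\circ*E)(t)=E(t)\int_0^\infty\mu^\circ\dd s+O_*(t^{-\frac{d_*}2-\gamma}),
\]
which is $\equiv0$ by \eqref{eq.T2}. The term $O(|k|^3S)$ is negligible after convolution with $E$. Since $\hat h$ is smooth, it follows that
\begin{equation}\label{eq.F3}
-2\operatorname{Re}\big(\overline{\hat h}\,\mu*E\big)\equiv-\chi^2\tilde u'\tilde u''\sigma'\,S*E .
\end{equation}
Finally, we show that $\bar\mu*\mu*E\equiv0$. If $d_*=1$, this term is $O_*(t^{-1})$, hence negligible. If $d_*=2$, then $\int_0^t|\mu-\mu^\circ|\dd s=O_*(t^{-1})$, so we may replace $\mu$ by $\mu^\circ$ at a cost $O_*(t^{-3/2})$. The kernel $\overline{\mu^\circ}*\mu^\circ$ is bounded by $C|k|^2(1+s)^{-3/2-\gamma}$. Its convolution with $E$ therefore equals $|\int_0^\infty\mu^\circ\dd s|^2E(t)+O_*(t^{-3/2})$, which is $\equiv0$ by \eqref{eq.T2}.

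\step{Step~5: conclusion.}
Lemma~\ref{lem.memory} and \eqref{eq.F1}--\eqref{eq.F3} prove \eqref{eq.goal}. The functions $F,E,N$ are real and even in $k$, so we may take the real and even part of that relation. This removes the regular terms with $l=1$. Those with $l=2$ have the form $(\mathsf Q_2+t\mathsf Q_4)E$ and occur only if $d\ge2$. The negligible terms, integrated over $|k|\le t^{-1/2+\kappa}$, contribute $O(t^{-(d+d_*+\gamma)/2+(C'+d)\kappa})$. Choosing $\kappa$ small proves the proposition with $\delta:=\gamma/4$.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
We compute $\ip{u,P_tu}=\int_{\T^d}F\frac{\dd k}{(2\pi)^d}$ with Proposition~\ref{prop.F}. The explicit terms may be integrated over $\Rd$, with an exponentially small error. The term $\chi(\tilde u')^2E$ gives $C_u(t/2)^{-d/2}$. By scaling, $(\mathsf Q_2+t\mathsf Q_4)E$ gives a constant multiple of $t^{-d/2-1}$. Since $\var_\rho[P_tu]=\ip{u,P_{2t}u}$, this proves the case $d\ge3$.

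Let $d\le2$. Denote by $\mathcal I_0,\mathcal I_1,\mathcal I_2$ the integrals of $S$, $\sigma'S*E$ and $(\sigma')^2S*E_2$ with respect to $\frac{\dd k}{(2\pi)^d}$. Under the Gaussian law proportional to $e^{-T\sigma(k)}\dd k$, the first two moments of $\sigma'$ are $\vartheta_1/(2T)$ and $\vartheta_2/(4T^2)$. We apply this with $T=t-s/2$, where $s=ty$ is the time variable of $S$. This gives $\mathcal I_0=(4\pi t)^{-d}(\det\DD)^{-1}$ and
\[
\mathcal I_1=\frac{\vartheta_1\mathcal I_0}{2^{1+\frac d2}}\int_{1/t}^1\frac{\dd y}{y^{\frac d2}(1-\frac y2)^{\frac d2+1}},\qquad
\mathcal I_2=\frac{\vartheta_2\mathcal I_0}{2^{2+\frac d2}}\int_{1/t}^1\frac{(1-y)\dd y}{y^{\frac d2}(1-\frac y2)^{\frac d2+2}} .
\]

If $d=1$, substitute $v=y/(1-\frac y2)$. Up to $O(t^{-1/2})$, the two integrals become
\[
\int_0^2v^{-\frac12}\dd v=2\sqrt2,\qquad\int_0^2\Big(1-\frac v2\Big)v^{-\frac12}\dd v=\frac{4\sqrt2}3 .
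\]
Here $\vartheta_1=\DD'/\DD$ and $\vartheta_2=3\vartheta_1^2$. So $\mathcal I_l=\vartheta_1^l\mathcal I_0+O(t^{-3/2})$ for $l=1,2$, and \eqref{eq.defN} yields
\[
\int_{\mathbb R}N\frac{\dd k}{2\pi}=\frac{\chi^2}{8\pi\DD t}\Big(\tilde u''-\frac{\DD'}{\DD}\tilde u'\Big)^2+O(t^{-\frac32}).
\]

If $d=2$, each of the two integrals equals $\log t+\text{constant}+O(t^{-1})$. Therefore
\[
\int_{\mathbb R^2}N\frac{\dd k}{(2\pi)^2}=\frac{\chi^2\big(\vartheta_2(\tilde u')^2-4\vartheta_1\tilde u'\tilde u''\big)}{256\,\pi^2\det\DD}\,\frac{\log t}{t^2}+\frac{\text{constant}}{t^2}+O(t^{-3}).
\]
Replacing $t$ by $2t$ completes the proof.
\end{proof}

We can now check the example used for optimality. If $u=\eta_0-\eta_{e_1}$, then $F=\chi|\theta_1|^2\CC$. By Step~0 above and \eqref{eq.Born}, the variance is asymptotic to $\chi\int_{\Rd}k_1^2e^{-2t\sigma}\frac{\dd k}{(2\pi)^d}$. For $d\ge2$, this gives
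\begin{equation}\label{eq.sharp}
B_u=\frac{\chi\,(\DD^{-1})_{11}}{4\sqrt{(8\pi)^d\det\DD}}>0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm.LLT}]
The function $(\mathsf Q_2+t\mathsf Q_4)E$ has norm $O(t^{-d/2-1})$ in $L^1(\Rd)$. For $d\le2$, we have
\[
|N(k,t)|\le Ce^{-t\sigma/2}\Big(t^{-\frac d2}+(|k|^2+t|k|^4)\int_1^ts^{-\frac d2}\dd s\Big),
\]
so $N$ has norm $O(r_d(t))$ in $L^1(\Rd)$. Proposition~\ref{prop.F} and Fourier inversion give \eqref{eq.LLT}. The estimate \eqref{eq.tail} follows from \eqref{eq.k0} and Proposition~\ref{prop.kernel} at $k=0$, where $q_1,\dots,q_d$ vanish.
\end{proof}

\appendix

\section{Path inequalities}\label{sec.app}

\begin{proof}[Proof of Lemma~\ref{lem.paths}]
We call a pair $(Y,Y^b)$ with $Y^b\neq Y$ a \emph{move}.

\step{Proof of \eqref{eq.FK}.}
For $x\in\Lambda_R$, let $x':=x+(2R+1)e_1$, which lies outside $\Lambda_R$. The transposition of $x$ and $x'$ is a product of $4R+1$ transpositions along the segment $[x,x']$, with each bond used at most twice. Transpositions act isometrically, so
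\[
\norm{\pi_{x,x'}g}^2\le CR\sum_{b\subset[x,x']}\norm{\pi_bg}^2 .
\]
Each bond lies in at most $2R+1$ of these segments. Hence $\sum_{x\in\Lambda_R}\norm{\pi_{x,x'}g}^2\le CR^2\sE_0(g)$. For $x\in Y\subset\Lambda_R$, put $Y':=(Y\setminus\{x\})\cup\{x'\}$. Then
\[
g[Y]^2\le2(\pi_{x,x'}g)[Y]^2+2g[Y']^2 .
\]
The map $(Y,x)\mapsto Y'$ is injective, because $x'$ is the only point of $Y'$ outside $\Lambda_R$. Summing over $(Y,x)$ proves \eqref{eq.FK}.

\step{Proof of \eqref{eq.shift}.}
One passes from $Y$ to $Y+e_j$ in $n$ moves, by shifting the points in decreasing order of their $j$-th coordinate, with a fixed rule for ties. An intermediate set, together with the list of its points that have already been shifted, determines $Y$. So each move belongs to at most $2^n$ of these paths, and the Cauchy--Schwarz inequality proves \eqref{eq.shift}.

\step{Proof of \eqref{eq.trace}.}
Fix a set $Y$ with $n-1$ points and a line parallel to $e_1$. List the sites of the line that are not in $Y$ in increasing order as $(x_l)_{l\in\mathbb Z}$, and put $a_l:=g[Y\cup\{x_l\}]$. At most $2dn$ of these sites are adjacent to $Y$. Therefore
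\[
\sum_{l:\,x_l\text{ adjacent to }Y}a_l^2\le2dn\sup_la_l^2\le4dn\Big(\sum_la_l^2\Big)^{\frac12}\Big(\sum_l(a_{l+1}-a_l)^2\Big)^{\frac12}.
\]
The sites between $x_l$ and $x_{l+1}$ belong to $Y$. So one passes from $Y\cup\{x_l\}$ to $Y\cup\{x_{l+1}\}$ in at most $n$ moves, by shifting a block of consecutive points, starting from its front. Each move belongs to at most $C(n)$ of these paths. Summing over $Y$ and over the lines, and using the Cauchy--Schwarz inequality, we obtain \eqref{eq.trace}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} M.~Avellaneda and F.-H.~Lin. Compactness methods in the theory of homogenization. \emph{Comm. Pure Appl. Math.}, 40:803--847, 1987.

\bibitem{Ber} C.~Bernardin. Regularity of the diffusion coefficient for lattice gas reversible under Bernoulli measures. \emph{Stochastic Process. Appl.}, 101:43--68, 2002.

\bibitem{BZ} L.~Bertini and B.~Zegarlinski. Coercive inequalities for Kawasaki dynamics. The product case. \emph{Markov Process. Related Fields}, 5:125--162, 1999.

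\bibitem{CCR} N.~Cancrini, F.~Cesi and C.~Roberto. Diffusive long-time behavior of Kawasaki dynamics. \emph{Electron. J. Probab.}, 10:216--249, 2005.

\bibitem{CDH} X.~Chen-Lin, L.~V.~Delacr\'etaz and S.~A.~Hartnoll. Theory of diffusive fluctuations. \emph{Phys. Rev. Lett.}, 122:091602, 2019.

\bibitem{Da} E.~B.~Davies. Explicit constants for Gaussian upper bounds on heat kernels. \emph{Amer. J. Math.}, 109:319--333, 1987.

\bibitem{FGW} T.~Funaki, C.~Gu and H.~Wang. Quantitative homogenization and hydrodynamic limit of non-gradient exclusion process. arXiv:2404.12234, 2024.

\bibitem{GY} C.~Gu and L.~Yang. Relaxation to equilibrium of conservative dynamics II: non-gradient exclusion processes. arXiv:2509.20797, 2025.

\bibitem{GYZ} C.~Gu, L.~Yang and L.~Zhao. Scaling limit of additive functionals for reversible non-gradient exclusion process: critical cases. arXiv:2606.13442, 2026.

\bibitem{GZ} C.~Gu and B.~Zhou. Quadratic fluctuations of speed-change Kawasaki dynamics. arXiv:2607.01629, 2026.

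\bibitem{JLQY} E.~Janvresse, C.~Landim, J.~Quastel and H.-T.~Yau. Relaxation to equilibrium of conservative dynamics. I. Zero-range processes. \emph{Ann. Probab.}, 27:325--360, 1999.

\bibitem{LY} C.~Landim and H.-T.~Yau. Fluctuation-dissipation equation of asymmetric simple exclusion processes. \emph{Probab. Theory Related Fields}, 108:321--356, 1997.

\bibitem{Li} T.~M.~Liggett. \emph{Interacting Particle Systems}. Springer, 1985.

\bibitem{MAD} A.~A.~Michailidis, D.~A.~Abanin and L.~V.~Delacr\'etaz. Corrections to diffusion in interacting quantum systems. arXiv:2310.10564, 2023.

\bibitem{Mo} H.~Mori. Transport, collective motion, and Brownian motion. \emph{Progr. Theoret. Phys.}, 33:423--455, 1965.

\bibitem{Sp} H.~Spohn. \emph{Large Scale Dynamics of Interacting Particles}. Springer, 1991.

\bibitem{Zw} R.~Zwanzig. Memory effects in irreversible thermodynamics. \emph{Phys. Rev.}, 124:983--992, 1961.

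\end{thebibliography}

\end{document}
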